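\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[No splash for generalized SQG patches]{On the absence of splash singularities for generalized SQG patches with $\alpha<1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider patch solutions to the generalized surface quasi-geostrophic equation with parameter $\alpha\in[\frac14,\frac12)$. We prove that the patch boundaries cannot touch themselves or each other in finite time as long as they stay bounded in $C^k$ for some $k>\frac1{1-2\alpha}+4\alpha-1$. Any number of arcs may take part in the contact, and their order of tangency is arbitrary. Earlier results require either $\alpha\le\frac14$ or that only two arcs meet. Smooth splash singularities are thereby excluded in the whole range $0<\alpha<\frac12$, in which the velocity is bounded.
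\end{abstract}

\maketitle

\section{Introduction and main results}

The generalized surface quasi-geostrophic (g-SQG) equation
\begin{equation}\label{gsqg}
\partial_t\theta+\bu\cdot\nabla\theta=0,\qquad \bu=\nabla^\perp\psi,\qquad \psi=(-\Delta)^{-1+\alpha}\theta\qquad\text{in }\bR^2
\end{equation}
connects the Euler equation ($\alpha=0$) with the SQG equation ($\alpha=1/2$), a model for atmospheric fronts \cite{cmt94}. Here $\nabla^\perp=(-\partial_y,\partial_x)$. We are concerned with patch solutions
$$
\theta(t,\cdot)=\sum_{i=1}^M\theta_i\mathbf 1_{\cD_i(t)},
$$
where the $\theta_i$ are constants and $\cD_i(t)$ is the interior of a simple closed curve $\Gamma_i(t)$. For $0<\alpha<1/2$ the velocity is
\begin{equation}\label{velocity}
\bu(t,\bx)=c_\alpha\sum_{i=1}^M\theta_i\int_{\Gamma_i(t)}\frac{{\bf t}(\bx')}{|\bx-\bx'|^{2\alpha}}\,d\mathcal H^1(\bx'),
\end{equation}
where ${\bf t}$ is the counterclockwise unit tangent and $c_\alpha$ is a constant. This field is bounded, but it is only $C^{1-2\alpha}$ across the curves. The uniqueness theorem for ordinary differential equations therefore does not keep two arcs apart.

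We first recall what is known about the lifespan of patches. For $\alpha=0$, Chemin \cite{c93} and Bertozzi and Constantin \cite{bc93} proved that smooth patches are global. For $\alpha>0$, local existence was obtained by Rodrigo \cite{r05} and Gancedo \cite{g08}; see also \cite{kyz17,gp21}. Kiselev, Ryzhik, Yao, and Zlato\v s \cite{kryz16} proved finite time blow-up for small $\alpha>0$ and patches that touch the boundary of a half-plane. In the local theory the existence time depends on two quantities, a norm of the curves and their chord-arc constant. The computations in \cite{cfmr05} suggest that the two may degenerate together.

It is natural to ask whether the chord-arc constant can degenerate alone, so that the curves stay smooth and yet meet in finite time. Such a \emph{splash singularity} does occur for water waves \cite{ccfgg13}, while it does not occur for planar two-fluid interfaces under the assumptions of \cite{fil16,cs16}. For patches, Gancedo and Strain \cite{gs14} excluded the contact of two arcs with bounded curvature in the SQG case, and Kiselev and Luo \cite{kl23} refined their criterion. Jeon and Zlato\v s \cite{jz24} pointed out that these results leave open the possibility that three or more arcs meet at one point. They excluded all such contacts for $0<\alpha\le1/4$ and curves bounded in $C^{1,2\alpha/(1-2\alpha)}$, and deduced that $H^3$ patches persist in this range while their $H^3$ norms are bounded. For $\alpha>1/4$ their result requires the a priori assumption that only two arcs meet. To our knowledge, the general case has remained open for every $\alpha>1/4$.

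Several nearly touching interfaces also appear in the theory of composite materials. There, Li and Vogelius \cite{lv00} and Li and Nirenberg \cite{ln03} proved gradient estimates that do not depend on the distances between the interfaces. Dong and Xu \cite{dx22} obtained such estimates for higher derivatives, and Dong, Li, and Xu \cite{dlx23} extended them to Stokes systems. The method of \cite{dx22,dlx23} has two steps. One differentiates only along vector fields that are tangent to the interfaces. Then one cancels the terms that remain singular as the gaps close, by using Taylor expansions in each layer.

In this paper, we return to \eqref{gsqg} and exclude splash singularities for all $\alpha\in[1/4,1/2)$, with no restriction on the number of arcs. We work under the following hypotheses, where $\Gamma(t)=\bigcup_i\Gamma_i(t)$.

\begin{assumption}\label{assump}
Let $0<T<\infty$, $k>2$, and $A\ge1$.
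\begin{enumerate}
\item[(i)] For $t\in[0,T)$ the curves $\Gamma_1(t),\dots,\Gamma_M(t)$ are simple, closed, and pairwise disjoint. They have regular parametrizations ${\bf Z}_i(t,\cdot)$ such that ${\bf Z}_i\in C^1([0,T)\times\mathbb T)$ and $\partial_t{\bf Z}_i-\bu(t,{\bf Z}_i)$ is tangent to $\Gamma_i(t)$, with $\bu$ given by \eqref{velocity}.
\item[(ii)] For $t\in[0,T)$ the length of $\Gamma_i(t)$ is at most $A$, and its unit tangent, as a function of arc length, has $C^{k-1}$ norm at most $A$.
\end{enumerate}
\end{assumption}

The exponent $k$ need not be an integer. The patches may be nested, and the $\theta_i$ may have any signs. The chord-arc constant is
$$
\sd(t):=\inf\Big\{\frac{|\bx-\bx'|}{\operatorname{dist}_{\Gamma(t)}(\bx,\bx')}:\ \bx,\bx'\in\Gamma(t),\ \bx\ne\bx'\Big\},
$$
where $\operatorname{dist}_{\Gamma(t)}$ is the distance along the curve, and equals $1$ for points on different curves.

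\begin{theorem}\label{Mainthm}
Let $\alpha\in[1/4,1/2)$, and let Assumption \ref{assump} hold with
\begin{equation}\label{kstar}
k>k_*(\alpha):=\frac1{1-2\alpha}+4\alpha-1.
\end{equation}
Then $\inf_{0\le t<T}\sd(t)>0$.
\end{theorem}

\begin{remark}
We have $k_*(1/4)=2$, so as $\alpha\downarrow1/4$ condition \eqref{kstar} approaches the $C^{1,1}$ condition of \cite{jz24}. Since $H^n(\mathbb T)\subset C^{n-1/2}(\mathbb T)$, the theorem applies when the constant speed parametrizations are bounded in $H^n$ with $n>k_*(\alpha)+1/2$. (The lengths are bounded below because areas are conserved.) In these spaces the chord-arc constant can thus be dropped from the continuation criterion: a patch can break down only through blow-up of the $H^n$ norm. For $n=3$ this extends the criterion of \cite{jz24} from $\alpha\le1/4$ to $\alpha<(11-\sqrt{41})/16\approx0.287$.
\end{remark}

\begin{remark}
By odd reflection, Theorem \ref{Mainthm} also holds in the half-plane for patches that stay away from the boundary before time $T$. It then shows that they do not reach the boundary at time $T$. The theorem does not cover $\alpha\ge1/2$, and we do not claim that $k_*(\alpha)$ is optimal.
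\end{remark}

Let us explain the threshold $1/4$ and how we pass it. Near a contact the arcs are graphs $h_1<\dots<h_m$. Put $\delta=h_m-h_1$. As in \cite{dx22,dlx23}, consider the vector field
$$
\ell=\big(1,(1-\tau)\partial_xh_1+\tau\partial_xh_m\big)\qquad\text{at }y=h_1+\tau\delta,\quad0\le\tau\le1.
$$
Incompressibility gives
$$
\partial_t\delta+\partial_x\delta\int_0^1u^1\,d\tau=-\delta\int_0^1D_\ell u^1\,d\tau.
$$
The $j$-th arc contributes to $u^1$ a multiple of $|y-h_j|^{1-2\alpha}$, and the slopes of the arcs differ by $O(\delta^{1/2})$. Hence the last integral is in general of order $\delta^{1/2-2\alpha}$, which is bounded only if $\alpha\le1/4$. For two arcs the leading term vanishes at the narrowest point, where $\partial_x\delta=0$. A third arc destroys this cancellation.

For $\alpha>1/4$ we do not estimate the singular terms, but remove them. Tangential differentiation shows that the flux through the gap consists of a polynomial, fractional powers of the differences $h_j-h_i$, and a small error. We then find a length $s$ at which the Taylor polynomial of each difference is either negligible or dominated by one monomial. At distance $s$ from the neck, the singular terms become combinations of the functions $\xi^l|\xi|^{n(1-2\alpha)}$. Finally, we measure the gap with a kernel that reproduces polynomials and whose derivative annihilates these functions. The measured gap is close to the true one because the curves are smooth, and its evolution does not see the singular terms. The choice of $s$ is a Newton polygon argument, and the kernel is a form of Richardson extrapolation. The use of tangential derivatives and Taylor expansions resembles that in \cite{dx22,dlx23}, and the proof below is self-contained.

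The paper is arranged as follows. In Section \ref{secprelim} we reduce the problem to ordered graphs and prove two auxiliary lemmas. In Section \ref{seclaw} we derive a conservation law for the gaps and expand its flux. The length $s$ is chosen in Section \ref{secscale}, and Section \ref{secosc} contains the main estimate. The proof of Theorem \ref{Mainthm} is completed in Section \ref{secproof}.

\section{Preliminaries}\label{secprelim}

\subsection{Notation, graphs, and vector fields}
We write $\bx=(x,y)$, $\bu=(u^1,u^2)$, and
$$
\gamma:=1-2\alpha\in(0,1/2],\qquad\text{so that}\qquad k_*=\frac1\gamma+1-2\gamma\in\Big[2,\frac2\gamma\Big).
$$
After decreasing $k$ and enlarging $A$, we may assume that
\begin{equation}\label{krange}
k\notin\mathbb N,\qquad k_*<k<2/\gamma.
\end{equation}
The Taylor polynomial of a $C^k$ function always has degree $\lfloor k\rfloor$. The letters $a,b$ denote nonnegative integers. Constants $N$, and those implicit in $O(\cdot)$, may depend on $\alpha$, $k$, $A$, $M$, the $\theta_i$, and the numbers $r,m$ of Lemma \ref{lemgraph}. They never depend on $t$ or on the small parameters $\ve$ and $s$.

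By Assumption \ref{assump}(ii), $\Gamma(t)$ is a union of at most $N$ nearly straight arcs. Since $2\alpha<1$, \eqref{velocity} gives $|\bu|\le N$. The gradient of $|\bx|^{-2\alpha}$ is locally integrable, so $\psi(t,\cdot)\in C^1$ and $\bu$ is continuous in $(t,\bx)$. The segment from a point $\bx$ to a nearest point of $\Gamma(t)$ is normal to $\Gamma(t)$, and the normal velocity is bounded. Therefore
\begin{equation}\label{hausdorff}
|\operatorname{dist}(\bx,\Gamma(t))-\operatorname{dist}(\bx,\Gamma(t'))|\le N|t-t'|.
\end{equation}

We prove Theorem \ref{Mainthm} by contradiction. From now on we suppose that $\inf_{t<T}\sd(t)=0$.

\begin{lemma}\label{lemgraph}
After a translation and a rotation, there are $r\in(0,1)$, $T_0<T$, $m\ge2$, and $C^1$ functions $h_1<\dots<h_m$ on $[T_0,T)\times(-r,r)$ such that
$$
\Gamma(t)\cap(-r,r)^2=\bigcup_{j=1}^m\{y=h_j(t,x)\},
$$
$$
|h_j|\le r/4,\qquad|\partial_xh_j|\le1,\qquad\|h_j(t,\cdot)\|_{C^k}\le N,
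$$
and
\begin{equation}\label{kinematic}
\partial_th_j=u^2-u^1\partial_xh_j=\partial_x\big(\psi(t,x,h_j(t,x))\big).
\end{equation}
The functions $h_j$ extend continuously to $t=T$, and $h_j(T,0)=0$ for all $j$.
\end{lemma}

\begin{proof}
By Assumption \ref{assump}(i), $\sd$ is bounded below on compact subsets of $[0,T)$. Hence $\sd(t_n)\to0$ for some $t_n\to T$. The curvatures are bounded, so the lengths are bounded below. By \eqref{hausdorff} the curves stay in a bounded set. Along a subsequence, their constant speed parametrizations converge in $C^2$ to immersed closed curves with union $\Gamma^*$.

The limit is not an embedding, since otherwise $\sd(t_n)$ would be bounded below. Thus some point has $m\ge2$ preimages, and we take it as the origin. A transversal crossing is stable under $C^1$ perturbations, so the $m$ branches through the origin have a common tangent. We take it as the $x$-axis.

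Choose $r$ so small that the tangent of $\Gamma(t)$ turns by less than $1/100$ along any arc of length $r$, and that $\Gamma^*\cap[-3r,3r]^2$ lies on the $m$ branches and in $\{|y|\le r/100\}$. By \eqref{hausdorff} there is $T_0<T$ such that
$$
\Gamma(t)\cap[-2r,2r]^2\subset\{|y|\le r/50\},\qquad T_0\le t<T.
$$
The slope of $\Gamma(t)$ in $[-r,r]^2$ is then less than $1$ in absolute value. Otherwise $y$ would change by at least $r/3$ along an arc of length $r/2$ contained in $[-2r,2r]^2$.

It follows that the $C^1$ surface $\{(t,\bx):T_0\le t<T,\ \bx\in\Gamma(t)\cap(-r,r)^2\}$ projects onto $[T_0,T)\times(-r,r)$ by a proper local diffeomorphism. It is therefore a finite union of ordered $C^1$ graphs. For large $n$, $\Gamma(t_n)$ meets $\{0\}\times(-r,r)$ in exactly $m$ points, and these tend to the origin. So there are $m$ graphs, and $h_j(t_n,0)\to0$. The $C^k$ bound and \eqref{kinematic} follow from Assumption \ref{assump}. Finally, \eqref{kinematic} gives $|\partial_th_j|\le N$, which yields the extension to $t=T$.
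\end{proof}

Fix $\chi\in C_0^\infty(-r/2,r/2)$ with $\chi=1$ on $[-r/4,r/4]$. For $|x|\le r/4$, set
\begin{equation}\label{defv}
v_j(t,x,\lambda):=\int\frac{\chi(z)\,dz}{\big(z^2+(\lambda+h_j(t,x)-h_j(t,x+z))^2\big)^\alpha}.
\end{equation}
On a graph, the first component of ${\bf t}\,d\mathcal H^1$ is $\pm dx$. Hence, for $|x|\le r/4$ and $|y|\le r/2$, \eqref{velocity} gives
\begin{equation}\label{decomp}
u^1(t,x,y)=\sum_{j=1}^m\sigma_jv_j\big(t,x,y-h_j(t,x)\big)+w(t,x,y),
\end{equation}
where each $\sigma_j$ is one of the constants $\pm c_\alpha\theta_i$. The function $w$ is an integral over points at distance at least $r/4$ from $(x,y)$. It is continuous, and its derivatives in $(x,y)$ of each order are bounded uniformly in $t$.

Differentiating $v_j$ in $x$ at fixed $\lambda$ means differentiating the $j$-th term of \eqref{decomp} along the tangential field $(1,\partial_xh_j)$. The proof of the next lemma rests on the fact that this does not make the kernel more singular.

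\subsection{Auxiliary results}

\begin{lemma}\label{lemexp}
Fix $t\in[T_0,T)$, $j$, and $|x_0|\le r/8$, and write $v=v_j(t,\cdot,\cdot)$. There are numbers $S_{ab}$ and $R^\pm_{ab}$, bounded by $N$, such that $S_{00}=v(x_0,0)$ and
\begin{equation}\label{expv}
v(x_0+\xi,\lambda)=\sum_{a+b<k-1}\xi^a\big(S_{ab}\lambda^b+R^\pm_{ab}|\lambda|^{b+\gamma}\big)+O\big((|\xi|+|\lambda|)^{k-1}\big)
\end{equation}
for $|\xi|\le r/8$ and $0\le\pm\lambda\le1$. Moreover, $v(\cdot,0)$ is Lipschitz with constant $N$.
\end{lemma}

Note that the coefficients $S_{ab}$ are the same on both sides of the curve.

\begin{proof}
Let
$$
\beta(x,\zeta)=\int_0^1\partial_xh_j(t,x+\tau\zeta)\,d\tau,\qquad
G(x,\zeta;z,\lambda)=\big(z^2+(\lambda-\beta(x,\zeta)z)^2\big)^{-\alpha}.
$$
Then $v(x,\lambda)=\int\chi(z)G(x,z;z,\lambda)\,dz$. We have $|\beta|\le1$ and $\|\beta\|_{C^{k-1}}\le N$. In particular, $z^2+(\lambda-\beta z)^2\ge(z^2+\lambda^2)/3$. The function $G$ is positively homogeneous of degree $-2\alpha$ in $(z,\lambda)$, and derivatives in $(x,\zeta)$ preserve this homogeneity. Thus, for each $l\ge0$,
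\begin{equation}\label{Gbound}
\|\partial_\lambda^lG(\cdot,\cdot;z,\lambda)\|_{C^{k-1}}\le N_l(|z|+|\lambda|)^{-2\alpha-l}.
\end{equation}
Since $|z|^{-2\alpha}$ is integrable and $k>2$, the Lipschitz bound follows. Taylor's formula in $x$ gives
\begin{equation}\label{expx}
v(x_0+\xi,\lambda)=\sum_{a<k-1}\xi^a\int\chi(z)G_a(z;z,\lambda)\,dz+O(|\xi|^{k-1}),
\end{equation}
where $G_a(\zeta;z,\lambda)=\partial_x^aG(x_0,\zeta;z,\lambda)/a!$.

Fix $a$ and put $\varrho=k-1-a$. Taylor's formula in $\zeta$ and \eqref{Gbound} give
$$
G_a(z;z,\lambda)=\sum_{b<\varrho}z^bK_b(z,\lambda)+E(z,\lambda),\qquad|\partial_\lambda^lE|\le N_l|z|^{\varrho-2\alpha-l},
$$
where $K_b$ is smooth away from the origin and positively homogeneous of degree $-2\alpha$.

We first treat $E$. Let $l=\lfloor\varrho\rfloor$. The Taylor polynomial of $E(z,\cdot)$ of degree $l$ at $\lambda=0$ has coefficients bounded by $N|z|^{-2\alpha}$. It differs from $E$ by at most
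$$
N|z|^{\varrho-2\alpha}\min\big\{|\lambda/z|^l,|\lambda/z|^{l+1}\big\}\le N|z|^{-2\alpha}|\lambda|^\varrho.
$$
So $\int\chi E\,dz$ is a polynomial in $\lambda$ with bounded coefficients, up to $O(|\lambda|^\varrho)$.

Next let $I(\lambda)=\int\chi(z)z^bK_b(z,\lambda)\,dz$. For $\lambda\ne0$, Euler's identity for homogeneous functions and an integration by parts give
$$
\lambda I'(\lambda)-(b+\gamma)I(\lambda)=f(\lambda):=\int\chi'(z)z^{b+1}K_b(z,\lambda)\,dz.
$$
The function $f$ is smooth on $[-1,1]$ with bounded derivatives, because $\chi'=0$ near $0$. Let $\sum_lf_l\lambda^l$ be its Taylor polynomial of degree $\lfloor k\rfloor$. As $\gamma$ is not an integer, we may define $q(\lambda)=\sum_lf_l\lambda^l/(l-b-\gamma)$. Then
$$
\frac d{d\lambda}\Big(|\lambda|^{-b-\gamma}(I-q)\Big)=O(|\lambda|^{k-1-b-\gamma}),\qquad\lambda\ne0.
$$
The right-hand side is integrable at $0$, since $b+\gamma<k$. As $|I(\pm1)|\le N$, we obtain
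$$
I(\lambda)=q(\lambda)+R_{ab}^\pm|\lambda|^{b+\gamma}+O(|\lambda|^k),\qquad|R_{ab}^\pm|\le N.
$$
We insert these expansions in \eqref{expx} and move the monomials of degree greater than $k-1$ into the error. This gives \eqref{expv} for $\lambda\neq0$, and hence for $\lambda=0$ by continuity. Taking $\xi=\lambda=0$ identifies $S_{00}$.
\end{proof}

\begin{lemma}\label{lemkernel}
For every $L\in\mathbb N$ there is an even function $\varphi\in C_0^\infty(\{1<|\xi|<2\})$ such that, for all $s>0$, the function $\varphi_s(\xi)=s^{-1}\varphi(\xi/s)$ satisfies
\begin{equation}\label{reproduce}
\int\varphi_s\,q\,d\xi=q(0)\qquad\text{for all polynomials $q$ of degree at most $L$,}
\end{equation}
and
\begin{equation}\label{annihilate}
\int\varphi_s'(\xi)\,\xi^l|\xi|^{n\gamma}\,d\xi=0\qquad\text{for all integers $|l|<L$ and $1\le n<k$.}
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $s=1$. Let $\mathcal E$ consist of the even integers in $[2,L]$ and of the numbers $l+n\gamma$ with $l$ even, $|l|\le L$, and $1\le n<k$. By \eqref{krange} we have $0<n\gamma<2$, so $0\notin\mathcal E$. Distinct powers of $\xi$ are linearly independent on $(1,2)$. Hence there is $\varphi\in C_0^\infty(1,2)$ with $\int\varphi=1/2$ and $\int\varphi\,\xi^e\,d\xi=0$ for all $e\in\mathcal E$.

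The even extension of $\varphi$ satisfies \eqref{reproduce}. For even $l$, \eqref{annihilate} holds by parity. For odd $l$, the derivative of $\xi^l|\xi|^{n\gamma}$ away from $0$ is $(l+n\gamma)|\xi|^{l-1+n\gamma}$, and $l-1+n\gamma\in\mathcal E$. An integration by parts completes the proof.
\end{proof}

\section{A conservation law for the gaps}\label{seclaw}

We follow the contact point backward in time with the regular part of the velocity,
$$
V(t,x):=\sum_{j=1}^m\sigma_jv_j(t,x,0)+w(t,x,h_1(t,x)).
$$
This function is bounded and continuous on $[T_0,T)\times[-r/4,r/4]$. By Lemma \ref{lemexp} it is uniformly Lipschitz in $x$. After increasing $T_0$, we find $X\in C([T_0,T])\cap C^1([T_0,T))$ with
$$
\dot X(t)=V(t,X(t)),\qquad X(T)=0,\qquad|X|\le r/8.
$$
From now on, we write $x=X(t)+\xi$ and regard all functions of $(t,x)$ as functions of $(t,\xi)$. Set
$$
\delta:=h_m-h_1,\qquad\sg(t):=\delta(t,0).
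$$
By Lemma \ref{lemgraph}, $\sg$ is continuous on $[T_0,T]$ and
\begin{equation}\label{gap}
\sg(t)>0\quad\text{for }t<T,\qquad\sg(T)=0.
\end{equation}

Let $\cP$ be the collection of the gaps $h_j-h_1$, $1<j\le m$, and $h_m-h_j$, $1\le j<m$. It has fewer than $2m$ members, and $0\le P\le\delta$ for $P\in\cP$. For $P=h_{j'}-h_j\in\cP$, \eqref{kinematic} and $u^1=-\partial_y\psi$ give
\begin{equation}\label{law}
\partial_tP+\partial_\xi F_P=0,\qquad F_P:=\int_{h_j}^{h_{j'}}(u^1-\dot X)\,dy.
\end{equation}

\begin{lemma}\label{lemflux}
There is $s_0>0$ with the following property. Let $t\in[T_0,T)$, $s\le s_0$, and $\sg(t)\le\ve\le s^2$. Then, for $|\xi|\le2s$ and $P\in\cP$,
\begin{equation}\label{crude}
0\le P\le Ns^2,\qquad|F_P|\le Ns^{2\gamma}P.
\end{equation}
Moreover, for $|\xi|\le 2s$,
\begin{equation}\label{flux}
F_\delta=\Pi(\xi)+\sum_{P\in\cP}\ \sum_{a+b<k-1}R_{Pab}\,\xi^aP^{b+1+\gamma}+O(s^{k+1}),
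\end{equation}
where the numbers $R_{Pab}$ are bounded by $N$, and $\Pi$ is a polynomial of degree less than $k^2$ with $|\Pi'(0)|\le N\ve$.
\end{lemma}

\begin{proof}
Since $\delta\ge0$ and $|\partial_\xi^2\delta|\le N$, we have
$$
\delta(\xi)\le\delta(\xi)+\delta(-\xi)\le2\ve+N\xi^2\le Ns^2.
$$
This is the first bound in \eqref{crude}.

Let $h_1\le y\le h_m$ and $\lambda=y-h_1$, so that $|y-h_j|\le Ns^2$ for all $j$. Let $q_j$ be the Taylor polynomial of $h_j-h_1$ at $\xi=0$. Then $0\le q_j(0)\le\ve$ and
\begin{equation}\label{subst}
y-h_j=\lambda-q_j(\xi)+O(s^k).
\end{equation}
We apply Lemma \ref{lemexp} with $x_0=X(t)$ to each $v_j$ in \eqref{decomp}, and use \eqref{subst} in the integer powers of $y-h_j$. We also expand $w$, which is a $C^k$ function of $(\xi,\lambda)$, to order $\lfloor k\rfloor-1$. This gives
\begin{equation}\label{expu}
u^1-\dot X=S(\xi,\lambda)+\sum_{j=1}^m\sum_{a+b<k-1}R^\pm_{jab}\,\xi^a|y-h_j|^{b+\gamma}+O(s^{k-1}),
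\end{equation}
where $\pm$ is the sign of $y-h_j$ and $|R^\pm_{jab}|\le N$. Here $S$ is a linear combination, with bounded coefficients, of the polynomials $\xi^a(\lambda-q_j(\xi))^b$ with $a+b<k-1$. Its terms with $a=b=0$ add up to $V(t,X)-\dot X=0$. Consequently,
\begin{equation}\label{Sbound}
|S(0,0)|\le N\ve,\qquad|S(\xi,\lambda)|\le Ns\quad\text{if }|\xi|\le2s,\ |\lambda|\le Ns^2.
\end{equation}
Since $2\gamma\le1<k-1$, \eqref{expu} implies $|u^1-\dot X|\le Ns^{2\gamma}$. This proves the second bound in \eqref{crude}.

Now integrate \eqref{expu} over $h_1<y<h_m$. The error contributes $O(s^{k+1})$, and the fractional powers give the sum in \eqref{flux}. By \eqref{Sbound} and $|\delta-q_m|\le Ns^k$,
$$
\int_0^\delta S(\xi,\lambda)\,d\lambda=\Pi(\xi)+O(s^{k+1}),\qquad\Pi(\xi):=\int_0^{q_m(\xi)}S(\xi,\lambda)\,d\lambda.
$$
The degree of $\Pi$ is at most the largest of the numbers $a+(b+1)\lfloor k\rfloor$, which is less than $k^2$. Finally,
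$$
\Pi'(0)=S(0,q_m(0))\,q_m'(0)+\int_0^{q_m(0)}\partial_\xi S(0,\lambda)\,d\lambda=O(\ve)
$$
by \eqref{Sbound} and $0\le q_m(0)\le\ve$.
\end{proof}

\section{Choice of the scale}\label{secscale}

Condition \eqref{kstar} says that $\gamma k>1+\gamma(1-2\gamma)$. We can therefore fix $\mu\in(0,\gamma)$, and then $\kappa>0$, so small that
\begin{equation}\label{param}
4mk^2\kappa<\mu,\qquad(\gamma-\mu)k\ge1+\nu,\qquad\text{where }\nu:=\gamma(1-2\gamma)+\kappa.
\end{equation}
For small $\ve>0$ we shall use lengths in the range
\begin{equation}\label{srange}
\ve^\gamma\le s\le\ve^{\gamma-\mu}.
\end{equation}
Since $0<\gamma\le1/2$, \eqref{param} and \eqref{srange} imply
\begin{equation}\label{rel1}
\ve\le s^2,\qquad\ve^\nu\le\ve^\kappa s^{1-2\gamma},\qquad s^k\le\ve^{1+\nu}\le\ve^{1+\kappa},
\end{equation}
and hence
\begin{equation}\label{rel2}
\ve^{1+\gamma}\le\ve s,\qquad s^{k+1}\le s^{k+2\gamma}\le\ve s.
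\end{equation}

For $P\in\cP$, let $p(t,\xi)=\sum_{l<k}c_l(t)\xi^l$ be the Taylor polynomial of $P(t,\cdot)$ at $\xi=0$. We do not display the dependence of $p$ and $c_l$ on $P$. The next lemma provides a single length that is suitable for all gaps throughout a time interval.

\begin{lemma}\label{lemscale}
Let $\ve>0$ be sufficiently small. Let $J\subset[T_0,T)$ be an interval with $|J|\le\ve^\nu$ on which $\sg\le\ve$. Then there is $s$ satisfying \eqref{srange} such that, for each $P\in\cP$, one of the following holds.
\begin{enumerate}
\item[(i)] $|c_l(t)|s^l\le N\ve$ for all $l$ and all $t\in J$.
\item[(ii)] There is an integer $1\le n<k$ such that, for all $t\in J$,
$$
|c_n(t)|s^n\ge\ve/2\qquad\text{and}\qquad|c_l(t)|s^l\le N\ve^\kappa|c_n(t)|s^n\quad\text{for }l\ne n.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t_0\in J$. Let $P\in\cP$, and let $l<l'$ be such that $c_l(t_0)c_{l'}(t_0)\ne0$. The values of $\log s$ for which
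$$
\ve^\kappa<\frac{|c_l(t_0)|s^l}{|c_{l'}(t_0)|s^{l'}}<\ve^{-\kappa}
$$
form an interval of length at most $2\kappa|\log\ve|$. There are at most $2mk^2$ such intervals. The values of $\log s$ allowed by \eqref{srange} form an interval of length $\mu|\log\ve|$. By \eqref{param}, we can choose $\log s$ in the latter interval and outside all the former ones.

Fix $P\in\cP$, and put $\sm(t)=\max_l|c_l(t)|s^l$. By the choice of $s$, there is an index $n$ with
\begin{equation}\label{dominant}
|c_n(t_0)|s^n=\sm(t_0),\qquad|c_l(t_0)|s^l\le\ve^\kappa\sm(t_0)\quad\text{for }l\ne n.
\end{equation}

We now show that the coefficients change little on $J$. Choose $\phi_l\in C_0^\infty(-1,1)$ with $\int\phi_l\,\xi^l\,d\xi=1$ and $\int\phi_l\,\xi^{l'}\,d\xi=0$ for $l'\ne l$, where $0\le l,l'<k$. Then
$$
\bar c_l(t):=\int\phi_l(\xi)P(t,s\xi)\,d\xi=c_l(t)s^l+O(s^k).
$$
For $|\xi|\le s$ we have $P\le N(\sm(t)+s^k)$. Hence \eqref{law} and \eqref{crude} give
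$$
\Big|\frac{d\bar c_l}{dt}\Big|=\frac1s\Big|\int\phi_l'(\xi)F_P(t,s\xi)\,d\xi\Big|\le Ns^{2\gamma-1}\big(\sm(t)+s^k\big).
$$
By \eqref{rel1}, $|J|s^{2\gamma-1}\le\ve^\kappa$ and $s^k\le\ve^{1+\kappa}$. Integrating in time, we obtain
$$
|c_l(t)-c_l(t_0)|s^l\le N\ve^\kappa\Big(\sup_J\sm+\ve\Big),\qquad t\in J.
$$
The supremum is finite. For small $\ve$ it follows that $\sup_J\sm\le2(\sm(t_0)+\ve)$, and so
\begin{equation}\label{persist}
|c_l(t)-c_l(t_0)|s^l\le N\ve^\kappa\big(\sm(t_0)+\ve\big),\qquad t\in J.
\end{equation}

If $\sm(t_0)\le\ve$, then \eqref{persist} gives (i). If $\sm(t_0)>\ve$, then $n\ne0$, because $0\le c_0(t_0)\le\sg(t_0)\le\ve$. In this case \eqref{dominant} and \eqref{persist} give (ii) for small $\ve$.
\end{proof}

\section{The oscillation estimate}\label{secosc}

Set $l_1=\lceil2/\kappa\rceil$. Fix an integer $L>k^2+kl_1$, and let $\varphi$ be the corresponding function from Lemma \ref{lemkernel}. We first show that $\varphi_s'$ removes the singular terms in \eqref{flux}.

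\begin{lemma}\label{lemcancel}
Let $\ve$, $J$, and $s$ be as in Lemma \ref{lemscale}. Then, for $t\in J$, $P\in\cP$, and $a+b<k-1$,
\begin{equation}\label{cancel}
\Big|\int\varphi_s'(\xi)\,\xi^aP(t,\xi)^{b+1+\gamma}\,d\xi\Big|\le N\ve.
\end{equation}
\end{lemma}

\begin{proof}
We work on the set $s\le|\xi|\le2s$, which contains the support of $\varphi_s$. Since $\|\varphi_s'\|_{L^1}\le N/s$, any term of size $O(\ve s)$ in $\xi^aP^{b+1+\gamma}$ contributes $O(\ve)$ to the integral.

In case (i) of Lemma \ref{lemscale}, we have $P\le N(\ve+s^k)\le N\ve$. Thus $P^{b+1+\gamma}\le N\ve^{1+\gamma}\le N\ve s$ by \eqref{rel2}, and \eqref{cancel} follows.

In case (ii), write
$$
p=c_n\xi^n(1+\omega),\qquad\omega(\xi):=\sum_{l\ne n}\frac{c_l}{c_n}\xi^{l-n},\qquad|\omega|\le N\ve^\kappa.
$$
By \eqref{rel1}, $|P-p|\le Ns^k\le N\ve^\kappa|c_n\xi^n|$. For small $\ve$, both $P$ and $p$ therefore have the sign of $c_n\xi^n$. As $P\ge0$ for both signs of $\xi$, the integer $n$ is even and $c_n>0$.

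By \eqref{crude} and $k>2$, both $P$ and $p$ lie in $[0,Ns^2]$. The mean value theorem and \eqref{rel2} give
$$
\big|P^{b+1+\gamma}-p^{b+1+\gamma}\big|\le Ns^{2\gamma}s^k\le N\ve s.
$$
Next, by the binomial expansion and $\kappa l_1\ge2$,
\begin{align*}
\xi^ap^{b+1+\gamma}&=c_n^{b+1+\gamma}\,\xi^{a+n(b+1)}|\xi|^{n\gamma}(1+\omega)^{b+1+\gamma}\\
&=c_n^{b+1+\gamma}\,\xi^{a+n(b+1)}|\xi|^{n\gamma}\sum_{i=0}^{l_1}\binom{b+1+\gamma}{i}\omega^i+O(\ve^2).
\end{align*}
The error is $O(\ve s)$. The main term is a linear combination of the functions $\xi^l|\xi|^{n\gamma}$ with integers $l$ satisfying $|l|\le k^2+kl_1<L$. By \eqref{annihilate}, its integral against $\varphi_s'$ is zero. This proves \eqref{cancel}.
\end{proof}

\begin{proposition}\label{proposc}
Let $\ve>0$ be sufficiently small. Let $J\subset[T_0,T)$ be an interval with $|J|\le\ve^\nu$ on which $\sg\le\ve$. Then
\begin{equation}\label{osc}
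|\sg(t)-\sg(t')|\le N\ve^{1+\nu}\qquad\text{for all }t,t'\in J.
\end{equation}
\end{proposition}

\begin{proof}
Take $s$ from Lemma \ref{lemscale}, and define
$$
\bar\sg(t):=\int\varphi_s(\xi)\,\delta(t,\xi)\,d\xi.
$$
By Taylor's formula, \eqref{reproduce}, and \eqref{rel1},
\begin{equation}\label{approx}
|\bar\sg(t)-\sg(t)|\le Ns^k\le N\ve^{1+\nu}.
\end{equation}
By \eqref{law}, $\bar\sg'(t)=\int\varphi_s'F_\delta\,d\xi$. We insert \eqref{flux}. The polynomial $\Pi$ contributes $-\Pi'(0)=O(\ve)$ by \eqref{reproduce}. The fractional powers contribute $O(\ve)$ by Lemma \ref{lemcancel}. The error contributes $O(s^k)=O(\ve)$. Hence $|\bar\sg'|\le N\ve$ on $J$. Together with $|J|\le\ve^\nu$ and \eqref{approx}, this gives \eqref{osc}.
\end{proof}

\section{Proof of Theorem \ref{Mainthm}}\label{secproof}

We have supposed that $\inf_{t<T}\sd(t)=0$, and we have constructed a continuous function $\sg$ satisfying \eqref{gap}. For small $\ve\in(0,\sg(T_0))$, let
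$$
t_\ve:=\max\{t\in[T_0,T]:\sg(t)=\ve\}.
$$
Then $\sg\le\ve$ on $[t_\ve,T]$. Since $\sg$ is bounded below on compact subsets of $[T_0,T)$, we have $t_\ve\to T$ as $\ve\to0$.

Divide $[t_\ve,T)$ into at most $1+(T-t_\ve)\ve^{-\nu}$ consecutive intervals of length at most $\ve^\nu$. We apply Proposition \ref{proposc} to each of them and use the continuity of $\sg$ to get
$$
\ve=\sg(t_\ve)-\sg(T)\le N\ve^{1+\nu}\big(1+(T-t_\ve)\ve^{-\nu}\big)=N\ve\big(\ve^\nu+T-t_\ve\big).
$$
Here $N$ is independent of $\ve$. Dividing by $\ve$ and letting $\ve\to0$ gives $1\le0$. This contradiction shows that $\inf_{t<T}\sd(t)>0$. \qed

\end{document}
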